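\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\Z{\mathbb Z}
\def\ex{\operatorname{ex}}
\def\tf{\tilde f}

\begin{document}

\title[Mapping tori of free group automorphisms]
{A short proof of the quadratic isoperimetric inequality for
mapping tori of free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bridson and Groves that the mapping
torus of any automorphism of a finitely generated free group has at most
quadratic Dehn function.
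\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the following theorem of Bridson and Groves.

\begin{thmA}\label{Main}
Let $\phi$ be an automorphism of a free group $F$ of finite rank. Then the
Dehn function of $F\rtimes_\phi\Z$ is at most quadratic.
\end{thmA}

The same argument recovers a theorem that Brinkmann \cite{Br} obtained with the
help of the Bestvina--Feighn combination theorem \cite{BF}.

\begin{corA}\label{Hyp}
If no positive power of $\phi$ fixes a non-trivial conjugacy class, then
$F\rtimes_\phi\Z$ is hyperbolic.
\end{corA}

The original proof of Theorem \ref{Main} occupies three papers, later collected
in the memoir \cite{BG}. It refines the improved relative train track maps of
\cite{BFH} and then follows in detail the cancellation inside least-area
diagrams. A second route appears in the work of Gautero and Lustig \cite{GL},
who credit the suggestion to Bridson. One shows that $F\rtimes_\phi\Z$ is
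hyperbolic relative to the mapping tori of its polynomially growing subgroups,
applies Macura's theorem \cite{Mac} to these, and concludes with a theorem of
Farb \cite{Fa}. Ghosh \cite{Gh} and Dahmani and Li \cite{DL} gave further proofs
of the relative hyperbolicity. Each of the three proofs joins a substantial study
of the dynamics of $\phi$ to a combination theorem for relatively hyperbolic
groups.

We keep the division into an exponential and a polynomial part, and give a brief
direct argument for each. Beyond textbook material we quote one result: a power
of $\phi$ has a completely split train track representative, in the sense of
Feighn and Handel \cite{FH}. What we take from it is listed in Theorem \ref{CT}.
It describes the eventual shape of the iterates of a single path, and carries no
estimate that is uniform in the path. We need no laminations, no train track for
$\phi^{-1}$, no combination theorem and no theory of relatively hyperbolic
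groups, and we prove the polynomial case rather than quote it.

The proof has three steps. First we show that the length of a path, measured
modulo its polynomially growing parts, flares under iteration. The required
uniformity comes from a pigeonhole argument on the lengths of those parts
(Proposition \ref{Regroup}), which treats all strata at once. Next we sum the
flaring inequality over the $t$-corridors of a diagram and find that only linearly
many 2-cells lie outside a polynomial subcomplex $Y$. Finally, $Y$ is built from
circles by attaching annuli. We show that each attachment preserves the quadratic
inequality, provided that one carries a second statement through the induction:
two periodic lines that are close at two distant times are parallel.

Several of the devices are borrowed. Corridors and bracketings are used as in
\cite{BG}, and Lemma \ref{Overlap} is a form of the bound on singularities proved
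there. Auxiliary edges for Nielsen paths appear in \cite{GL}; our polynomial graph
and relative length are close to those of Guerch \cite{Gu}. Flaring comes from
\cite{BF}, and the use of segments long enough to outgrow bounded cancellation
from \cite{BFH0,Br}. Relative area, and the passage from it to area, follow
\cite{Fa,Os}. The hierarchy of cyclic splittings of $Y$ is standard; see
\cite{Mac,HW}. Bridson and Groves also prove a linear bound on the length of every
corridor in a least-area diagram. Theorem \ref{Main} does not require this
refinement, and we do not reprove it.

Sections \ref{s:Paths} and \ref{s:CT} set up the objects. Section \ref{s:Two}
reduces Theorem \ref{Main} to two estimates. The first is proved in Sections
\ref{s:Tiles} and \ref{s:Rel}. The second is proved in Section \ref{s:Annuli},
which uses no train tracks and may be read first. Corollary \ref{Hyp} is proved in
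the appendix.

\section{Paths, Area and Mapping Tori}\label{s:Paths}

Paths are finite edge-paths, possibly trivial. We write $|w|$ for the length of
$w$, $\bar w$ for its reverse, and $\simeq$ for homotopy rel endpoints. A path in
a graph is \emph{tight} if it does not backtrack; $[w]$ is the tight path homotopic
to $w$, and $f_\#(w)=[f(w)]$.

The \emph{area} of a null-homotopic loop in a finite combinatorial 2-complex is the
least number of 2-cells in a van Kampen diagram for it. The \emph{cost} of a
relation $u\simeq v$ is the area of $u\bar v$. For a connected complex, the
existence of a quadratic bound on area in terms of length depends only on the
commensurability class of the fundamental group \cite[I.8]{BrH}. We may therefore
replace $\phi$ by a positive power. We may also assume that $F$ has rank at least
two, the other cases being virtually abelian.

\subsection{Mapping tori}
Let $f$ be a self-map of a finite graph $G$ that sends vertices to vertices and
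edges to paths. The \emph{mapping torus} $M(f)$ is obtained from $G$ by adding an
edge $t_v$ from each vertex $v$ to $f(v)$, and a 2-cell imposing
$\bar t e t\simeq f(e)$ for each edge $e$ of $G$. (We usually drop the subscript on
$t$.) The \emph{degree} of a path in $M(f)$ is its exponent sum in $t$-edges; it is
invariant under homotopy. If $f$ represents $\phi$, then
$\pi_1M(f)\cong F\rtimes_\phi\Z$.

\subsection{Cancellation}
Let $q$ be a self-quasi-isometry of the vertex set of a tree. By the stability of
quasi-geodesics \cite[III.H.1.7]{BrH}, there is an integer $B\ge1$ such that $q(y)$
is within $B$ of the geodesic $[qx,qz]$ whenever $y\in[x,z]$. We call $B$ a
\emph{cancellation constant} for $q$.

When $q$ is a lift of a homotopy equivalence $f:G\to G$, this is the Bounded
Cancellation Lemma \cite{Co}: if $uv$ is tight, then each factor loses at most $B$
edges when $f_\#(u)f_\#(v)$ is tightened. In particular:

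\begin{lemma}\label{BCL}
If $w=w_1\cdots w_k$ is tight and $|f_\#(w_i)|>2B$ for all $i$, then $f_\#(w)$ is
obtained from $f_\#(w_1)\cdots f_\#(w_k)$ by deleting at most $B$ edges from each
end of each factor. \qed
\end{lemma}

\begin{lemma}\label{Tighten}
Let $w_1\cdots w_k$ be a concatenation of tight paths in a graph.
\begin{enumerate}
\item $[w_1\cdots w_k]=w_1'\cdots w_k'$, where each $w_i'$ is trivial or a subpath
of $w_i$.
\item If $[w_1\cdots w_k]$ is trivial, then the $w_i$ can be cut into at most $4k$
segments in all, matched in pairs so that matched segments lie in different $w_i$
and are reverses of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Tighten from left to right. When $w_i$ is appended, an initial part of it cancels
some of the surviving pieces of earlier factors entirely, and a terminal segment
of at most one more. This proves (1). For (2), record one pair each time a piece is
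affected. There are at most $k$ entire and $k$ partial cancellations.
\end{proof}

\section{Train Tracks and the Polynomial Graph}\label{s:CT}

In this section we state what we need from \cite{FH}, and use it to separate the
polynomially growing parts of a path from the rest.

\subsection{Completely split train tracks}
We recall some vocabulary from \cite{BH,FH}. A relative train track map $f:G\to G$
is a homotopy equivalence preserving a filtration
$\emptyset=G_0\subset G_1\subset\dots\subset G$. The stratum $H_r$ is the union of
the edges of $G_r$ not in $G_{r-1}$. It is either a \emph{zero} stratum, meaning
that $f(H_r)\subset G_{r-1}$, or \emph{irreducible}; an irreducible stratum is
exponentially growing (EG) or not (NEG). The \emph{height} of a path is the least
$r$ for which it lies in $G_r$. The map $Df$ sends an oriented edge to the first
edge of its image, and a turn is \emph{illegal} if an iterate of $Df$ identifies
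its two edges. If $E$ is an edge of an EG stratum $H_r$, then $f^k_\#(E)$ takes no
illegal turn in $H_r$, and the number of $H_r$-edges in it is positive and tends to
infinity with $k$.

A \emph{Nielsen path} is a non-trivial path fixed by $f_\#$, and an \emph{INP} is
one that cannot be divided into two Nielsen paths (even at an interior point of an
edge). An \emph{exceptional path} has the form $Ew^k\bar E'$, where $w$ is a closed
Nielsen path and $E,E'$ are NEG edges with $f(E)=Ew^d$ and $f(E')=E'w^{d'}$ for
distinct non-zero $d,d'$ of the same sign. A decomposition
$\sigma=\sigma_1\cdots\sigma_m$ of a tight path is a \emph{splitting} if
$f^k_\#(\sigma_1)\cdots f^k_\#(\sigma_m)$ is tight for all $k$. It is
\emph{complete} if each \emph{term} $\sigma_i$ is an edge of an irreducible
stratum, an INP, an exceptional path, or a maximal subpath in a zero stratum that
is taken (that is, occurs as such a subpath in an iterated image of an edge of an
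irreducible stratum). A run of consecutive terms is again completely split. We
regard trivial paths as completely split.

\begin{theorem}[Feighn--Handel]\label{CT}
Some positive power of $\phi$ is represented by a relative train track map
$f:G\to G$ with the following properties.
\begin{enumerate}
\item Each NEG stratum $H_r$ is a single edge $E$ with fixed endpoints. Suitably
oriented, it satisfies $f(E)=Eu$, where $u$ is trivial or a closed path in
$G_{r-1}$.
\item Each zero stratum $H_i$ is a contractible component of $G_i$, so none of its
vertices is fixed. Every other edge that meets $H_i$ lies in an EG stratum.
\item Every Nielsen path is a concatenation of fixed edges and INPs. If $H_r$ is
EG, there is at most one INP $\rho$ of height $r$, up to reversal. It takes exactly
one illegal turn in $H_r$, and the first edges of $\rho$ and $\bar\rho$ are distinct
oriented edges of $H_r$ fixed by $Df$. Every other INP has the form $Ew^k\bar E$,
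where $w$ is a closed Nielsen path and $E$ is an NEG edge with $f(E)=Ew^d$,
$d\ne0$.
\item Complete splittings are unique. If $\sigma$ is completely split then so is
$f_\#(\sigma)$, and its terms are the terms of the images of the terms of $\sigma$.
\item For each path $\sigma$, the path $f^k_\#(\sigma)$ is completely split for all
sufficiently large $k$.
\end{enumerate}
\end{theorem}

These are properties of the CTs of \cite[Definition 4.7]{FH}, which exist by
Theorem 4.28 and Lemma 4.42 of that paper. Besides the definition, see Lemma 4.21
for (1), Lemma 4.15 for (2), Corollary 4.19 and \cite[Lemma 5.11]{BH} for (3),
Lemmas 4.6 and 4.11 for (4), and Lemma 4.25 for (5). The numbering is that of the
published version of \cite{FH}.

\subsection{Polynomial paths}

\begin{definition}
We define \emph{letters} by induction on height. Each INP of EG height is a
letter. An NEG edge $E$ with $f(E)=Eu$ is a letter if $u$ is a (possibly empty)
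concatenation of letters. The reverse of a letter is a letter. A tight path is
\emph{polynomial} if it is trivial or a concatenation of letters.
\end{definition}

There are finitely many letters; fix an upper bound $\ell\ge1$ for their lengths.
Form a graph $\hat G$ by adding to $G$, for each INP $\rho$ of EG height (up to
reversal), an edge $E_\rho$ with the same endpoints. The \emph{polynomial graph}
$P\subset\hat G$ consists of the fixed vertices of $f$, the edges of $G$ that are
letters, and the edges $E_\rho$. It need not be connected.

By Theorem \ref{CT}(3), distinct letters have distinct first edges. So the map
$P\to G$ that replaces each $E_\rho$ by $\rho$ is an immersion, and it is injective
on vertices. The non-trivial polynomial paths therefore correspond bijectively to
the non-trivial tight paths in $P$, and any concatenation of polynomial paths
tightens to a polynomial path.

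Call a self-map of a finite graph \emph{triangular} if it fixes the vertices and,
for some ordering and orientation of the edges, has the form $E_i\mapsto E_iu_i$
with $u_i$ a closed path in the edges $E_1,\dots,E_{i-1}$. The action of $f_\#$ on
letters defines a triangular map $f_P:P\to P$. Hence, if $p$ is polynomial, the
paths $f^k_\#(p)$ are polynomial and their lengths grow at most polynomially in $k$.

\begin{lemma}\label{Nielsen}
Nielsen paths and exceptional paths are polynomial.
\end{lemma}

\begin{proof}
Induct on height, using Theorem \ref{CT}(3). Fixed edges and INPs of EG height are
letters. In a path $Ew^k\bar E$ or $Ew^k\bar E'$, the Nielsen path $w$ has lower
height and so is polynomial. It follows that $E$ and $E'$ are letters.
\end{proof}

\subsection{Relative length}
Let $w$ be a tight path in $G$, and consider the occurrences in $w$ of INPs of EG
height. Call one \emph{isolated} if it contains every occurrence with which it
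shares an edge. Distinct isolated occurrences share no edge.

\begin{definition}
The path $\hat w$ in $\hat G$ is obtained from $w$ by replacing each isolated
occurrence of $\rho$ or $\bar\rho$ by $E_\rho$ or $\bar E_\rho$. The
\emph{relative length} $\|w\|$ is the number of edges of $\hat w$ outside $P$.
\end{definition}

The operation $w\mapsto\hat w$ commutes with reversal. Put $C_0=6\ell$.

\begin{lemma}\label{Hat}\
\begin{enumerate}
\item If $w$ is polynomial, then $\hat w$ is the corresponding path in $P$.
\item If $uv$ is tight, then $\widehat{uv}$ is obtained from $\hat u\hat v$ by
replacing a subpath of length at most $C_0$ by another of length at most $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $w$ as a concatenation of letters. It suffices to show that each
occurrence $\sigma$ of an INP $\rho$ of EG height $r$ lies inside one of them. A
letter begins and ends with edges of its own height, so if $\sigma$ shares an edge
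with a letter of height greater than $r$, it lies inside that letter. Otherwise the
two edges of the illegal turn of $\sigma$ in $H_r$ belong to letters $\rho$ or
$\bar\rho$. The turn between two such letters is legal, as its edges are distinct
and fixed by $Df$. So the illegal turn of $\sigma$ is that of a single letter. The
direction in which this turn is crossed distinguishes $\rho$ from $\bar\rho$, so
$\sigma$ coincides with that letter.

(2) An occurrence in $u$ or $v$ at distance at least $\ell$ from the point of
concatenation is isolated there if and only if it is isolated in $uv$. So all
changes take place within $3\ell$ of that point.
\end{proof}

Thus relative length is almost additive along tight paths:
\begin{equation}\label{Add}
\big|\,\|uv\|-\|u\|-\|v\|\,\big|\le C_0.
\end{equation}
In particular, subpaths of polynomial paths have relative length at most $2C_0$.
Cutting $\hat w$ at its edges outside $P$ gives
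\begin{equation}\label{Decomp}
w=p_0e_1p_1\cdots e_np_n,\qquad
\hat w=\hat p_0e_1\hat p_1\cdots e_n\hat p_n,\qquad n=\|w\|,
\end{equation}
where the $e_i$ are edges and the $p_i$ are polynomial.

\begin{convention}
To \emph{pass to an iterate} is to replace $f$ and $f_P$ by their $k$th powers,
tightened on each edge, for some $k\ge1$. Strata, terms, letters, $P$ and $\hat w$
continue to refer to the map of Theorem \ref{CT}. The new $f_P$ is triangular, and
the new $f$ satisfies Theorem \ref{CT}(4) and (5).
\end{convention}

\section{Two Bounds on Area}\label{s:Two}

Let $Y=M(f_P)$. Let $X$ be the 2-complex obtained from $M(f)$ by adding the edges
$E_\rho$, a 2-cell imposing $E_\rho\simeq\rho$ for each of them, and the 2-cells of
$Y$. The relations of $Y$ follow from the others, so $\pi_1X=\pi_1M(f)$. Each
component of the subcomplex $Y$ is $\pi_1$-injective in $X$. Indeed, a loop of
degree zero in $Y$ can be pushed along $t$-edges into $P$, and both $P\to G$ and
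$G\to M(f)$ are $\pi_1$-injective.

Define \emph{relative area} and \emph{relative cost} in $X$ by counting only the
2-cells of a diagram that do not map to $Y$. The remaining sections prove the
following two estimates.

\begin{theorem}\label{Linear}
After passing to a suitable iterate, every null-homotopic loop of length $n$ in $X$
has relative area $O(n)$.
\end{theorem}

\begin{theorem}[cf.\ \cite{Mac}]\label{Poly}
In the mapping torus of a triangular map, every null-homotopic loop of length $n$
has area $O(n^2)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\gamma$ be a null-homotopic loop of length $n$ in $X$, and let $\Delta$ be a
diagram for it with $O(n)$ 2-cells outside $Y$. The boundaries of these cells,
together with $\partial\Delta$, form a graph with $O(n)$ edges. Let $\Theta$ be its
component containing $\partial\Delta$. As $\Theta$ is a connected planar graph, its
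bounded faces are discs, and their perimeters $n_i$ have sum $O(n)$.

If a 2-cell outside $Y$ meets $\Theta$, then its boundary lies in $\Theta$ and it is
itself a face. So the boundary of every other face is a loop in $Y$. This loop is
null-homotopic in $X$, hence in $Y$, and has area $O(n_i^2)$ by Theorem \ref{Poly}.
The area of $\gamma$ is therefore $O(n+\sum n_i^2)=O(n^2)$.
\end{proof}

\section{Counting Tiles}\label{s:Tiles}

The goal of this section is the flaring inequality of Corollary \ref{Flare}. We
detect growth by means of subpaths, called tiles, that multiply under iteration
whatever surrounds them.

\subsection{Tiles}
Call an edge \emph{exponential} if it lies in an irreducible stratum and is not a
letter. For $\sigma$ completely split, let $\ex(\sigma)$ be the number of its terms
that are exponential edges.

\begin{lemma}\label{Exp}
Let $f$ be as in Theorem \ref{CT}.
\begin{enumerate}
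\item If $\ex(\sigma)=0$, then $\sigma$ is polynomial or lies in a zero stratum.
\item If $E$ is an exponential edge, then $\ex(f^k_\#(E))\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{Nielsen}, each term is polynomial, exponential, or contained in a
zero stratum. By Theorem \ref{CT}(2), a neighbour of a term of the last kind meets
it with an EG edge, at a vertex that is not fixed. Letters have fixed endpoints, so
this neighbour is exponential.

(2) If $E$ lies in an EG stratum $H_r$, then $f^k_\#(E)$ has height $r$ and contains
no INP of that height, so each of its $H_r$-edges is a term. If $E$ is NEG, then no
letter begins with $E$, so the first term of $f(E)=Eu$ is $E$. The path $u$ starts
at a fixed vertex and is not polynomial, so $\ex(u)\ge1$ by (1). In both cases
$\ex(f(E))\ge1$, so $\ex$ never decreases under $f_\#$. In the NEG case it follows
that $\ex(f^k_\#(E))\ge k+1$.
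\end{proof}

Pass to an iterate so that $\ex(f_\#(\sigma))\ge3\ex(\sigma)$ for every completely
split $\sigma$, and let $B$ be a cancellation constant for this $f$.

\begin{definition}
A \emph{tile} is a completely split path $\tau$ with $\ex(\tau)\ge4B$. For any tight
path $w$, let $\nu(w)$ be the greatest number of non-overlapping subpaths of $w$
that are tiles.
\end{definition}

\begin{lemma}\label{Tiles}
There is a constant $C_1$ such that the following hold for all tight paths $w$.
\begin{enumerate}
\item $\nu(f_\#(w))\ge2\nu(w)$.
\item Polynomial paths contain no tiles, and $\nu(w)\le\|w\|$.
\item If $w$ is a subpath of a polynomial path or of a completely split path, then
$\|w\|\le C_1(\nu(w)+1)$.
\item For all large $k$, depending on $w$, the path $f^k_\#(w)$ is either
polynomial, or completely split with $\nu(f^k_\#(w))\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\nu(w)>0$, and cut $w$ into $\nu(w)$ subpaths $w_i$, each containing a
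tile $\tau_i$. The path $f_\#(\tau_i)$ has at least $12B$ exponential terms. It
loses at most $B$ edges at each end in $f_\#(w_i)$, and by Lemma \ref{BCL} at most
$B$ more at each end in $f_\#(w)$. At least $8B$ exponential terms survive, with all
the terms between them, and these supply two tiles.

(2) By (1), the iterates of a path containing a tile grow exponentially, so the path
is not polynomial. Hence each tile in $w$ contains one of the edges $e_i$ of
\eqref{Decomp}.

(3) The polynomial case was noted after \eqref{Add}. Suppose that $w$ lies in a
completely split path and contains $j$ of its exponential terms. Then
$j<4B(\nu(w)+1)$. Deleting these terms from $w$ leaves $j+1$ paths. By Lemma
\ref{Exp}(1), each lies in a polynomial path or in a zero stratum, which is a finite
tree. So each has bounded relative length, and we apply \eqref{Add}.

(4) The iterates are eventually completely split. If one of these has an exponential
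term, then $\ex$ and $\nu$ tend to infinity. Otherwise Lemma \ref{Exp}(1) applies to
them all. The height of a path in a zero stratum drops under $f_\#$, so they are
eventually polynomial.
\end{proof}

\subsection{Making the iterate uniform}
Lemma \ref{Tiles}(4) is uniform over paths of bounded length, since there are
finitely many. To exploit this, we choose a scale at which almost every polynomial
piece of a given path is either short, or so long that it shields its two sides
from each other.

\begin{proposition}\label{Regroup}
Let $m$ be a positive integer. If $N$ is sufficiently large, then for every tight
path $v$ we can write
\[
f^N_\#(v)=[q_0\sigma_1q_1\cdots\sigma_sq_s],\qquad
s\le\nu(f^N_\#(v))+\frac{4\|v\|}{m}+4,
\]
with the $q_i$ polynomial and the $\sigma_i$ completely split.
\end{proposition}

\begin{proof}
We define $1=\Lambda_0<\dots<\Lambda_m$ and $N_0,\dots,N_{m-1}$ recursively, without
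reference to $v$. Given $\Lambda_j$, choose $N_j$ so that Lemma \ref{Tiles}(4) holds
with $k=N_j$ for all tight paths of length at most $m\Lambda_j$. Let $B_j$ be a
cancellation constant for $f^{N_j}$. Since $f^{N_j}$ lifts to a quasi-isometry, we
can choose $\Lambda_{j+1}>\Lambda_j$ so that $|f^{N_j}_\#(p)|>2B_j$ for all tight $p$
with $|p|\ge\frac12\Lambda_{j+1}-\ell$.

If the conclusion holds for a given $v$ and $N$, then it holds for $v$ and $N+1$,
because $f_\#$ preserves both kinds of path and does not decrease $\nu$. So it
suffices to prove it, for each $v$, with $N$ equal to one of the $N_j$.

Write $v=p_0e_1p_1\cdots e_np_n$ as in \eqref{Decomp}, with $n=\|v\|$. Choose $j$ so
that at most $n/m$ of the paths $p_1,\dots,p_n$ have length in
$[\Lambda_j,\Lambda_{j+1})$, and put $g=f^{N_j}_\#$. Call $p_i$ a \emph{separator} if
$|p_i|\ge\Lambda_j$, or $m$ divides $i$, or $i=n$. Call it \emph{long} if
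$|p_i|\ge\Lambda_{j+1}$. At most $2n/m+2$ separators are not long.

A \emph{block} is the subpath of $v$ between two consecutive separators. It has
length at most $m\Lambda_j$. Call a block $c$ \emph{active} if $g(c)$ is not
polynomial; in that case $g(c)$ is completely split and contains three
non-overlapping tiles. Let $\sigma_1,\dots,\sigma_s$ be the images of the active
blocks. The images of the separators and of the other blocks combine to give the
polynomial paths $q_i$. All but at most $4n/m+4$ blocks lie between two long
separators. It remains to show that the number of active blocks of this kind is at
most $\nu(g(v))$.

Cut $v$ within $\ell$ of the midpoint of each long separator, at a point between
two of its letters. The two halves of each long separator are polynomial. Their
images under $g$, and those of the resulting pieces of $v$, are longer than $2B_j$.
An active block $c$ between long separators lies in a piece $pcp'$, where $p$ and
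$p'$ are halves. The part of $g(c)$ that cancels with $g(p)$ lies in a polynomial
path, so it contains no tile; the same holds for $g(p')$. Hence the middle one of the
three tiles in $g(c)$ survives in $g(pcp')$. More than $B_j$ edges of each of $g(p)$
and $g(p')$ survive on either side of it, so by Lemma \ref{BCL} it survives in
$g(v)$. Tiles from different pieces do not overlap.
\end{proof}

\begin{corollary}[Flaring]\label{Flare}
There are constants $N$ and $C_2$ such that, for every tight path $v$,
\[
\|f^N_\#(v)\|\le\tfrac14\big(\|v\|+\|f^{2N}_\#(v)\|\big)+C_2.
\]
\end{corollary}

\begin{proof}
Put $C_2=9(C_0+C_1)$. Take $m\ge4C_2$, and then $N$ as in Proposition \ref{Regroup}
with $2^N\ge4C_2$. By Lemma \ref{Tighten}(1), the path $w=f^N_\#(v)$ is a
concatenation of $2s+1$ paths to which Lemma \ref{Tiles}(3) applies. So \eqref{Add}
gives
\[
\|w\|\le C_1\nu(w)+(C_0+C_1)(2s+1)\le C_2\Big(\nu(w)+\frac{\|v\|}{m}+1\Big).
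\]
Finally, $\nu(w)\le2^{-N}\|f^N_\#(w)\|$ by Lemma \ref{Tiles}(1) and (2).
\end{proof}

\section{From Flaring to Relative Area}\label{s:Rel}

In this section we prove Theorem \ref{Linear}. We pass to an iterate for the last
time, so that Corollary \ref{Flare} holds with $N=1$. Implied constants depend only
on this $f$.

Let $T$ be the universal cover of $G$, let $\tf:T\to T$ be a lift of $f$, and let
$\theta$ be a quasi-inverse of $\tf$ on the vertex set. Write $\|x,y\|$ for the
relative length of the image in $G$ of the geodesic $[x,y]$. By \eqref{Add}, moving
$x$ or $y$ a bounded distance changes $\|x,y\|$ by a bounded amount. So Corollary
\ref{Flare}, applied to $[\theta x,\theta y]$, gives
\begin{equation}\label{Flare2}
\|x,y\|\le\tfrac14\big(\|\theta x,\theta y\|+\|\tf x,\tf y\|\big)+O(1).
\end{equation}

\subsection{Choosing the corridors}
Let $\gamma$ be a null-homotopic loop of length $n$ in $X$. Replacing each $E_\rho$
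by $\rho$ has linear cost, so we may assume that $\gamma$ lies in $M(f)$. The
universal cover of $M(f)$ contains copies $T_i$ of $T$ for $i\in\Z$, with a $t$-edge
from each vertex $x\in T_i$ to $\tf x\in T_{i+1}$. Lift $\gamma$ to this cover.

Regard $\gamma$ as the boundary of a round disc. A \emph{bracketing} is a family of
disjoint chords that pairs off the $t$-edges of $\gamma$, each chord joining an edge
crossed forwards to one crossed backwards. Bracketings exist because $\gamma$ has
degree zero. The arc between the two edges of a chord $S$ has degree zero, so these
edges issue from the same tree $T_i$. Let $x_S\in T$ be the origin of the one crossed
forwards and $y_S$ the origin of the other.

We think of $S$ as a corridor with \emph{bottom} $[x_S,y_S]$ and \emph{top}
$[\tf y_S,\tf x_S]$. The chords divide the disc into regions. The boundary of a
region, read in the direction of $\gamma$, is a closed polygon in $T$ whose sides are
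edges of $\gamma$, bottoms and tops, with the orientations just given. Each chord
contributes its bottom to one region and its top to another, and the polygons have
$n$ sides in all.

Fix a bracketing that minimises $\sum_Sd(x_S,y_S)$, where $d$ is the metric of $T$.

\begin{lemma}\label{Overlap}
Suppose that distinct chords $S$ and $S'$ both contribute their bottoms, or both
their tops, to the same region. Let $q$ be $\tf$ or $\theta$. Then any segment that
$[qx_S,qy_S]$ and $[qx_{S'},qy_{S'}]$ cross in opposite directions has length $O(1)$.
\end{lemma}

\begin{proof}
Write $x,y,x',y'$ for the four vertices. The four $t$-edges alternate in direction
around the region, so exchanging partners gives another bracketing, with bottoms
$[x,y']$ and $[x',y]$. If these two geodesics were a distance $\delta>0$ apart, the
exchange would reduce the sum by $2\delta$. So they meet. Hence $[qx,qy']$ and
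$[qx',qy]$ are within $2B_q$ of each other, where $B_q$ is a cancellation constant
for $q$. Every edge of a segment as in the statement separates these last two
geodesics, so the segment has length at most $2B_q$.
\end{proof}

\begin{proposition}\label{Sum}
The sum $A=\sum_S\|x_S,y_S\|$ is $O(n)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Tighten}(2) to the polygon of a region with $k$ sides. A segment of
a top has bounded length if it is matched with an edge of $\gamma$ or, by Lemma
\ref{Overlap}, with a segment of another top. Otherwise it is matched with a segment
of a bottom. There are at most $4k$ segments, so by \eqref{Add} the total relative
length of the tops is at most that of the bottoms plus $O(k)$. Summing over the
regions,
\[
\sum_S\|\tf x_S,\tf y_S\|\le A+O(n).
\]
Now apply $\theta$ to the corners of each polygon, join them by geodesics, and repeat
the argument with tops and bottoms interchanged. The sides that come from edges of
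$\gamma$ still have bounded length, so
\[
\sum_S\|\theta x_S,\theta y_S\|\le\sum_S\|\theta\tf x_S,\theta\tf y_S\|+O(n)
\le A+O(n).
\]
Summing \eqref{Flare2} over the chords now gives $A\le\frac12A+O(n)$.
\end{proof}

\subsection{Filling the disc}

\begin{lemma}\label{Fill}
For tight paths $w,w_1,\dots,w_k$ in $G$:
\begin{enumerate}
\item if $w=[w_1\cdots w_k]$, then $\hat w_1\cdots\hat w_k\simeq\hat w$ in $X$ at cost
$O(k)$;
\item $\bar t\,\hat w\,t\simeq\widehat{f_\#(w)}$ in $X$ at relative cost
$O(\|w\|+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction it suffices to bound the cost when $k=2$. If $w_1w_2$ is tight, then
by Lemma \ref{Hat}(2) we need only fill a null-homotopic loop of length at most
$2C_0$. In general $w_1=uz$ and $w_2=\bar zv$ with $uv$ tight, and we use the tight
case three times:
$\hat w_1\hat w_2\simeq\hat u\hat z\bar{\hat z}\hat v\simeq\hat u\hat v\simeq
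\widehat{uv}$.

(2) Decompose $\hat w$ as in \eqref{Decomp}. The relation
$\bar t\hat p_it\simeq\widehat{f_\#(p_i)}$ needs only cells of $Y$, and
$\bar te_it\simeq\widehat{f_\#(e_i)}$ has bounded cost. Now apply (1) to the
$2\|w\|+1$ factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Linear}]
Thicken each chord $S$ to a rectangle whose ends are its two $t$-edges. Label its
other sides $\hat w$ and $\widehat{f_\#(w)}$, where $w$ is the image in $G$ of
$[x_S,y_S]$. By Lemma \ref{Fill}(2) the rectangles can be filled with total relative
area $O(A+n)$. By Lemma \ref{Fill}(1) the regions can be filled with total area
$O(n)$. Proposition \ref{Sum} completes the proof.
\end{proof}

\section{Attaching Annuli}\label{s:Annuli}

It remains to prove Theorem \ref{Poly}. Let $E_i\mapsto E_iu_i$ be a triangular map,
and let $Y_i$ be the mapping torus of its restriction to the vertices and the edges
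$E_1,\dots,E_i$. We prove by induction on $i$ that $Y_i$ has the following two
properties.

\begin{enumerate}
\item[(Q)] Every null-homotopic loop of length $n$ has area $O(n^2)$.
\item[(R)] For each pair of loops $g,h$ of degree one there is a constant $C$ such
that, for all paths $p,q$ and integers $a,b$,
\[
g^aq\simeq ph^b\ \text{ and }\ |a|>C(|p|+|q|+1)\quad\Longrightarrow\quad
gp\simeq ph.
\]
\end{enumerate}

Given a relation $g^aq\simeq ph^b$, we always write $m=|p|+|q|+1$. Comparing degrees
shows that $|a-b|<m$. Both properties hold for $Y_0$, which is a disjoint union of
circles of degree one.

\subsection{Thin rectangles}
The purpose of (R) is to improve on (Q) for rectangles that are long and thin.

\begin{lemma}\label{Thin}
Suppose that $Y_i$ satisfies {\rm(Q)} and {\rm(R)}, and fix loops $g,h$ of degree one
in it. Then any relation $g^aq\simeq ph^b$ in $Y_i$ has cost $O(m(m+|a|))$.
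\end{lemma}

\begin{proof}
If $|a|\le Cm$, apply (Q). Otherwise $gp\simeq ph$, so by (Q) we have
$ph^c\simeq g^cp$ at cost $O(m^2)$ whenever $|c|\le m$. Using this
$\lceil|b|/m\rceil$ times converts $ph^b$ into $g^bp$. The remaining relation
$g^{a-b}q\simeq p$ has length $O(m)$, and so cost $O(m^2)$.
\end{proof}

\subsection{Pinches}
Assume that $Z=Y_{i-1}$ satisfies (Q) and (R), and put $E=E_i$. Consider the loops
$\alpha_E=t$ at the initial vertex of $E$ and $\alpha_{\bar E}=t\bar u_i$ at its
terminal vertex. They lie in $Z$ and have degree one; let $L$ be the greater of their
lengths. The new 2-cell of $Y_i$ imposes
\[
\alpha_e\,e\simeq e\,\alpha_{\bar e}\qquad(e\in\{E,\bar E\}).
\]
So $Y_i$ is obtained from $Z$ by attaching an annulus along two loops of infinite
order. We need only consider the component containing $E$. By Bass--Serre theory
\cite{Se}, its universal cover consists of universal covers of components of $Z$,
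joined by strips in the pattern of a tree $\mathcal T$. The stabiliser of an edge of
$\mathcal T$ is generated by an element of degree one. A path in $Y_i$ lifts and then
projects to a walk in $\mathcal T$, with one step for each occurrence of $E$ or
$\bar E$. Call the path \emph{reduced} if this walk does not backtrack.

A \emph{pinch} is a path $w=e\sigma\bar e$ whose walk leaves a vertex along an edge and
returns to that vertex for the first time at its last step. The first and last edges
of the lift then cross the same strip, so $\sigma\simeq\alpha_{\bar e}^j$ and
$w\simeq\alpha_e^j$ for some $j$. To \emph{remove} the pinch is to replace it by
$\alpha_e^j$. Since $j$ is the degree of $w$, we have $|j|\le|w|$, so removal
multiplies length by at most $L$.

A walk in a tree consists of a geodesic with disjoint first-return excursions
inserted. So any path can be made reduced by removing disjoint pinches, which
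multiplies its length by at most $L$. If its walk is closed, the result lies in $Z$.

\begin{proposition}\label{StepQ}
$Y_i$ satisfies {\rm(Q)}.
\end{proposition}

\begin{proof}
We show by induction on $n$ that, for a suitable constant $K$, a pinch
$e\sigma\bar e$ of length $n$ can be removed at cost at most $Kn^2$. The walk of
$\sigma$ is closed, so $\sigma$ is a concatenation of paths in $Z$ and pinches. Let
$n_1,\dots,n_k$ be the lengths of these pinches, and $n'$ the largest. Removing them
costs at most $K\sum n_r^2\le Knn'$. It turns $\sigma$ into a path
$x\alpha_{e'}^{j'}y$ in $Z$, where the middle factor replaces a longest pinch and
\[
|x|+|y|+1\le L(n-n').
\]
(If $k=0$, take $n'=j'=0$, $e'=\bar e$, $x$ trivial and $y=\sigma$.)

Now $\alpha_{\bar e}^j\bar y\simeq x\alpha_{e'}^{j'}$ in $Z$, with $|j|\le n$. By Lemma
\ref{Thin} this relation has cost $O(n(n-n'))$, and a further $|j|$ cells convert
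$e\alpha_{\bar e}^j\bar e$ into $\alpha_e^j$. These two steps together cost at most
$K'n(n-n')$, where $K'$ does not depend on $K$. Taking $K=K'$, the total cost is at
most $Knn'+Kn(n-n')=Kn^2$.

A null-homotopic loop of length $n$ has a closed walk. At cost at most $Kn^2$ it
therefore becomes a loop of length at most $Ln$ in $Z$. This loop is null-homotopic in
$Z$, where (Q) holds.
\end{proof}

\subsection{Parallel lines}

\begin{proposition}\label{StepR}
$Y_i$ satisfies {\rm(R)}.
\end{proposition}

\begin{proof}
Replacing $g$ and $h$ by freely homotopic loops adds fixed paths to the ends of $p$ and
$q$, and so affects only the constant $C$. We may thus assume that all powers of $g$
and $h$ are reduced. Their translation lengths $\lambda_g,\lambda_h$ on $\mathcal T$
are then the numbers of occurrences of $E$ and $\bar E$ in them.

Suppose that $g^aq\simeq ph^b$ with $|a|>Cm$, where $C\ge2+\lambda_h$. Then $a$ and $b$
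have the same sign. The relation gives a quadrilateral in $\mathcal T$. Two opposite
sides are segments of lengths $|a|\lambda_g$ and $|b|\lambda_h$, and the other two have
total length less than $m$. Hence $|a|\,|\lambda_g-\lambda_h|<m(1+\lambda_h)$, which
forces $\lambda_g=\lambda_h$. Call this integer $\lambda$.

\smallskip
\emph{Case 1: $\lambda>0$.} The two segments lie on the axes of $g$ and
$h'=ph\bar p$. Each edge of the first that is not on a short side is crossed by the
second in the same direction. There are more than $|a|\lambda-m\ge\lambda$ such edges.
So $g$ and $h'$ translate by the same distance and in the same direction along a common
segment of length greater than $\lambda$, and $g^{-1}h'$ fixes an edge of $\mathcal T$.
This element has degree zero, so it is trivial. Thus $gp\simeq ph$.

\smallskip
\emph{Case 2: $\lambda=0$.} Now $g$ and $h$ lie in $Z$. Make $p$ and $q$ reduced, so that
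$|p|+|q|+1\le Lm$. The lifts of $g^aq$ and $ph^b$ are reduced and have the same
endpoints, so they cross the same strips in the same order. Thus
\[
p=p_0e_1p_1\cdots e_kp_k,\qquad q=q_0e_1q_1\cdots e_kq_k,
\]
with $e_j\in\{E,\bar E\}$ and with $p_j,q_j$ in $Z$. Cutting along the strips gives
relations
\[
g_j^{a_j}q_j\simeq p_jh_j^{a_{j+1}}\quad\text{in }Z\qquad(0\le j\le k).
\]
Here $a_0=a$, $a_{k+1}=b$, $g_0=g$ and $h_k=h$, while $h_{j-1}=\alpha_{e_j}$ and
$g_j=\alpha_{\bar e_j}$ for $1\le j\le k$. Comparing degrees gives $|a_j-a|\le Lm$.

There are at most nine possible pairs $(g_j,h_j)$. Let $C'$ be a constant for which (R)
holds in $Z$ for all of them, and take $C\ge L(C'+1)$. Then $|a_j|>C'Lm$, so
$g_jp_j\simeq p_jh_j$ for every $j$. Together with the relations
$h_{j-1}e_j\simeq e_jg_j$, these give $gp\simeq ph$.
\end{proof}

Propositions \ref{StepQ} and \ref{StepR} complete the induction. This proves Theorem
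\ref{Poly}, and with it Theorem \ref{Main}.

\appendix
\section{The Atoroidal Case}

\begin{proof}[Proof of Corollary \ref{Hyp}]
Suppose that $P$ contains a circuit, and take the least $i$ for which the edges
$E_1,\dots,E_i$ of $P$ contain one. The component that contains it has infinite cyclic
fundamental group, on which the triangular map $f_P$ induces an automorphism. Since
$P\to G$ is an immersion, a positive power of $\phi$ then fixes a non-trivial conjugacy
class, contrary to hypothesis.

So $P$ is a forest. Each component of $Y$ has fundamental group $\Z$, and therefore
satisfies a linear isoperimetric inequality. In the proof of Theorem \ref{Main} in
Section \ref{s:Two} we may then replace $\sum n_i^2$ by $\sum n_i$. Thus $X$ satisfies a
linear isoperimetric inequality, and $F\rtimes_\phi\Z$ is hyperbolic
\cite[III.H.2]{BrH}.
\end{proof}

\end{document}
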